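\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\result}[1]{\medskip\noindent\textbf{Result #1.}}

\begin{document}

\title{Information Bottleneck and the Non-Perturbative Renormalization Group Beyond Gaussian Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The renormalization group (RG) and the information bottleneck (IB) both replace a detailed description of a system with a coarser one. For jointly Gaussian variables, Kline and Palmer showed that IB-optimal maps are soft cutoffs of the non-perturbative RG and that they compose as a semigroup. They asked how much of this survives for other statistics. Here we determine when a soft cutoff can be IB-optimal, for any system with finitely many degrees of freedom and any relevance variable. Outside a set of trade-off parameters of Hausdorff dimension zero, it can be optimal only if the modes it retains are exactly Gaussian. The obstruction comes from the Lee--Yang zeros of the regulated partition function, and it also applies to nonlinear maps followed by Gaussian noise. The semigroup, in contrast, does survive interactions. For every bare theory of finite covariance, a Wilson--Polchinski trajectory traversed backward is an exact IB flow with the Gaussian composition law. Finally, for a Gaussian input, the Litim-like regulator of Gaussian IB is the softest that any relevance variable can produce with the same mode thresholds.
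\end{abstract}

\maketitle

\section{Introduction}

A useful theory of a many-body system leaves most things out. The renormalization group (RG) decides what to omit by ordering the degrees of freedom by scale and following the effective model as they are removed \cite{wilson}. The information bottleneck (IB) decides by asking what the description is for \cite{tishby}. Given an input $X$ and a relevance variable $Y$, it seeks a random function $T$ of $X$ that minimizes
\begin{equation}\label{eq:IB}
\mathcal L_\beta(T)=I(X;T)-\beta I(T;Y),\qquad \beta>1 .
\end{equation}
If these were two forms of one procedure, the exact flow equations of field theory could be used on systems, such as neural populations, that have a function but no obvious length scale.

There is evidence for such a link. Information-based objectives recover the collective variables of lattice models \cite{kochjanusz}, favor short-ranged effective Hamiltonians \cite{lenggenhager}, and at strong compression select the operators of lowest scaling dimension \cite{gordon}. The correspondence that concerns us is due to Kline and Palmer \cite{kline}. They observed that the non-perturbative RG (NPRG) \cite{wilson,polchinski,wetterich} is built on noisy linear maps, or soft cutoffs,
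\begin{equation}\label{eq:soft}
T=AX+\xi,\qquad \xi\sim\mathcal N(0,\openone),\qquad R=A^\top A ,
\end{equation}
where $R$ is the infrared regulator. For jointly Gaussian $X$ and $Y$, the solution of Gaussian IB (GIB) \cite{chechik} has this form. In a basis where mode $i$ has variance $\Sigma_i$ and is retained above a threshold $\beta_i$, its regulator is
\begin{equation}\label{eq:RGIB}
R^{\mathrm{GIB}}_{\beta,i}=\frac{\beta-\beta_i}{\Sigma_i(\beta_i-1)}\,\Theta(\beta-\beta_i),
\end{equation}
which resembles that of Litim \cite{litim}. They also showed that two GIB steps compose to a third, with
\begin{equation}\label{eq:semigroup}
b(\beta_2\circ\beta_1)=b(\beta_2)\,b(\beta_1),\qquad b(\beta)=\frac{\beta}{\beta-1}.
\end{equation}

RG is needed mainly when the statistics are not Gaussian, and there much less is known. Kline and Palmer expected the connection to extend and asked whether the semigroup does. Other work has treated stationary Gaussian processes \cite{dikshtein}, Gaussian bounds on the IB curve \cite{painsky}, and layered compression \cite{yang}. The closest negative result we know is that of Park, Fahs and Assaad \cite{park}. For a particular family of scalar stable pairs $(X,Y)$, they show that linear maps with stable noise violate the IB stationarity equation unless the pair is Gaussian. Such a calculation starts from a given $Y$. The difficulty in the RG problem is that $Y$ is ours to choose, and a well-designed $Y$ might make any given flow optimal.

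In this paper we allow both $X$ and $Y$ to be non-Gaussian. We first show that the law \eqref{eq:semigroup} holds exactly in IB problems built from an arbitrary interacting theory, where the optimal maps run the Wilson--Polchinski flow backward. We then prove our main result, that no choice of $Y$ makes a soft cutoff optimal on non-Gaussian modes, except on a negligible set of $\beta$. This gives a necessary and sufficient condition for the correspondence of Ref.~\cite{kline} to exist. Lastly we apply the condition to lattice models and show that \eqref{eq:RGIB} is extremal among all regulators that IB can select.

Throughout, variables take values in standard Borel spaces and logarithms are natural. We consider maps with $I(X;T)<\infty$, and ``optimal'' means globally optimal among all such maps.

\section{Semigroup structure without Gaussian statistics}\label{sec:semigroup}

Let $Z\in\RR^n$ be a bare field with any distribution of finite covariance. Fix a positive definite matrix $N$, and let $Z_s=Z+B_s$, where $B_s$ is an independent Brownian motion of covariance $sN$. The map $Z\to Z_s$ is a soft cutoff with regulator $(sN)^{-1}$. For $s>0$ the density $e^{-S_s}$ of $Z_s$ solves a heat equation, so the action obeys the Wilson--Polchinski equation \cite{wilson,polchinski,bbd}
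\begin{equation}\label{eq:WP}
\partial_sS_s=\tfrac12\left(\nabla\cdot N\nabla S_s-\nabla S_s\cdot N\nabla S_s\right).
\end{equation}
We form an IB problem from two points $0<u<v$ on this trajectory by setting $X=Z_u$ and $Y=Z_v$.

\result{1} \emph{For every $\beta\ge v/u$, an optimal map for this problem is the conditional law of $Z_s$ given $Z_u$, where}
\begin{equation}\label{eq:s}
v-s=b(\beta)\,(v-u).
\end{equation}
\emph{For any other optimal $T$, the posterior mean $\E[X|T]$ is sufficient for $X$ and has the same joint law with $X$ as $Z_s$.}\medskip

The proof is in Appendix~\ref{app:reverse}. It rests on the entropy power inequality, a standard source of IB bounds \cite{asoodeh}. The bound is attained for the same reason that the Shannon lower bound is attained in rate--distortion theory, namely that the input contains an independent Gaussian summand \cite{gerrish}. What matters here is the structure of the solution.

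After one step with $\beta_1>v/u$, the new pair $(Z_{s_1},Z_v)$ has the same form as the old one. A second step with $\beta_2\ge v/s_1$ therefore produces $Z_{s_2}$, with
\begin{equation*}
v-s_2=b(\beta_2)(v-s_1)=b(\beta_2)\,b(\beta_1)\,(v-u).
\end{equation*}
Since $Z_s$ is a Markov process, the composite map is the conditional law of $Z_{s_2}$ given $Z_u$. By Result~1 this map is optimal for the original problem, and its parameter is given by \eqref{eq:semigroup}. The semigroup law thus holds at any coupling strength. Here $b$ has a direct meaning: it multiplies the covariance of the noise separating the current field from $Y$.

For example, let $Z$ be an Ising configuration with weight $\exp(\frac12Z\cdot JZ)$, and shift the diagonal of $J$ to make it positive definite. With $N=J^{-1}$ and $u=1$, the input $X$ is the Hubbard--Stratonovich field, whose action is
\begin{equation*}
S_1(x)=\tfrac12x\cdot Jx-\sum_i\log\cosh(Jx)_i+\text{const}.
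\end{equation*}
Result~1 applies on any finite lattice and at any temperature.

\subsection{Which way does this flow run?}

Stronger compression increases $b$ and hence \emph{decreases} $s$. The optimal action follows \eqref{eq:WP} toward the bare theory, in the direction taken by a denoising diffusion \cite{cotler}. The information that IB discards is a layer of Gaussian fluctuations already present in $X$.

This direction is invisible when $Z$ is Gaussian, because removing noise from a Gaussian field and adding noise to it then differ only by a linear change of variables. If $X$ has covariance $\Sigma$, the map of Result~1 is itself a soft cutoff, with
\begin{equation*}
\Sigma^{-1}+R=\frac{\beta-1}{v-u}\,N^{-1}.
\end{equation*}
For $N=\openone$ and $\Sigma^{-1}=m_0^2+q^2$ this is $R=k^2-q^2$ for a suitable $k$, the Litim regulator with all modes below the cutoff. For an interacting theory the two directions differ, and we now ask whether the usual one can ever be optimal.

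\section{The exact scope of the correspondence between IB and NPRG}\label{sec:main}

\subsection{Soft cutoffs are optimal only on Gaussian modes}

It costs nothing to consider the larger class of maps
\begin{equation}\label{eq:f}
T=f(X)+\xi,\qquad \xi\sim\mathcal N(0,\openone_m),
\end{equation}
where $f$ is any measurable function into any $\RR^m$. This class contains \eqref{eq:soft}, noisy block-spin rules, and the encoders of nonlinear IB \cite{nonlinear}. We count constants and degenerate normal laws as Gaussian.

\result{2} \emph{Let $X$ and $Y$ have any joint distribution. Let $\mathcal B$ be the set of $\beta>1$ at which some map \eqref{eq:f}, with $f(X)$ not Gaussian, is optimal. Then $\mathcal B$ has Hausdorff dimension zero, and in particular Lebesgue measure zero. If $X$ takes finitely many values, $\mathcal B$ is countable.}\medskip

Both $f$ and $m$ may depend on $\beta$ in any way. No moments of $X$ are required, and $I(X;Y)$ may be infinite. Some exceptional set is unavoidable. If $Y$ equals $X$ with probability $1/\beta_0$ and is an erasure symbol otherwise, then $I(T;Y)=I(X;T)/\beta_0$, and every map is optimal at $\beta_0$.

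For linear maps, Result~2 gives a classification.

\medskip\noindent\textbf{Corollary.} \emph{Let $X\in\RR^n$. There is a relevance variable for which soft cutoffs with nonconstant $AX$ are optimal on a set of $\beta$ of positive measure if and only if some linear combination $e\cdot X$ is a nonconstant Gaussian variable. If a continuous family $R_\beta$ is optimal on an interval, then $R_\beta X$ is Gaussian at every point of that interval.}\medskip

Necessity is immediate from Result~2. For sufficiency, take $Y=e\cdot X+\text{Gaussian noise}$. Replacing any map by its average given $e\cdot X$ preserves $I(T;Y)$ and does not increase $I(X;T)$, so the GIB solution for $e\cdot X$ is optimal for $X$. The last statement holds because the complement of $\mathcal B$ is dense and weak limits of Gaussians are Gaussian. In particular, a flow that includes a regulator of full rank requires $X$ itself to be Gaussian.

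The proof of Result~2 does not use the IB stationarity equation. We show instead that an optimal map of the form \eqref{eq:f} forces a singularity in the optimal value, and that this value is a convex function with little room for singularities. Write $\gamma=1/\beta$ and
\begin{equation*}
F_\gamma(T)=I(T;Y)-\gamma I(X;T),\qquad \Phi(\gamma)=\sup_TF_\gamma(T).
\end{equation*}
Maximizing $F_\gamma$ is the same as minimizing \eqref{eq:IB}. The function $\Phi$ is convex, nonnegative and nonincreasing, and it is finite on a half-line with some left endpoint $\gamma_0\in[0,1]$. Its slope is minus the optimal rate $I(X;T)$. We measure its curvature by
\begin{equation*}
D_\epsilon\Phi(\gamma)=\Phi(\gamma+\epsilon)+\Phi(\gamma-\epsilon)-2\Phi(\gamma).
\end{equation*}

\subsection{Modulating the coarsened variable is almost free}

Let $q(t|x)$ be the Gaussian density of the map \eqref{eq:f} and let $p(t)$ be the density of $T$. The rate $I=I(X;T)$ is the average of
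\begin{equation*}
i_X(t)=\KL[P(x|t)\,\|\,P(x)],
\end{equation*}
and $I(T;Y)$ is the average of the analogous quantity $i_Y(t)$. Multiplying $q(t|x)$ by a function of $t$ changes how often each $t$ occurs, but changes neither $i_X$ nor $i_Y$. Perturbations of this kind are used to bound alphabet sizes in information theory \cite{gohari}, where they are chosen to preserve normalization exactly.

We use one that preserves it only approximately, the wave $w(t)=\cos(\omega\cdot t+\theta)$. Gaussian noise damps this wave by the factor $\delta=e^{-|\omega|^2/2}$, and the remainder can be absorbed by one extra output symbol $*$. Define two maps $T_\pm$ by
\begin{equation}\label{eq:mod}
\begin{aligned}
q_\pm(t|x)&=\frac{1\pm w(t)}{1+\delta}\,q(t|x),\\
q_\pm(*|x)&=\frac{\delta\,[1\mp w(f(x))]}{1+\delta}.
\end{aligned}
\end{equation}
Up to terms of order $\delta$, their average performance equals that of $T$. With a suitable phase $\theta$, their rates are $I\pm|a(\omega)|$ to the same order, where
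\begin{equation*}
a(\omega)=\E\big[e^{i\omega\cdot T}\,i_X(T)\big].
\end{equation*}
We now use $T_+$ where rate is slightly cheaper and $T_-$ where it is slightly dearer. Appendix~\ref{app:mod} shows that, for $\gamma_0<\gamma<1$ and $0<\epsilon<\gamma-\gamma_0$,
\begin{equation}\label{eq:key}
\begin{split}
D_\epsilon\Phi(\gamma)+2\big[\Phi(\gamma)&-F_\gamma(T)\big]\\
&\ge\ \epsilon\,|a(\omega)|-2(I+1)\,e^{-|\omega|^2/2}.
\end{split}
\end{equation}
The right-hand side does not involve $Y$. This is what allows us to treat all relevance variables at once.

\subsection{Lee--Yang zeros control the response}

It remains to compare $a(\omega)$ with $e^{-|\omega|^2/2}$. The density $p$ extends to an entire function on $\mathbb C^m$,
\begin{equation}\label{eq:p}
p(z)=\frac{e^{-z\cdot z/2}}{(2\pi)^{m/2}}\;\E\,e^{\,z\cdot f(X)-|f(X)|^2/2}.
\end{equation}
For $f(x)=Ax$, the last factor is proportional to the regulated partition function of the Wetterich formalism at the complex source $A^\top z$. The zeros of $p$ are therefore its Lee--Yang zeros \cite{leeyang}. By a classical argument of Hadamard type, $p$ has a zero whenever $f(X)$ is not Gaussian. Let $d_0$ be the infimum of $|\operatorname{Im}z|$ over these zeros.

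The function $p\,i_X$ contains the term $-p\log p$, which branches at every zero. Its Fourier transform consequently cannot decay too quickly. We prove in Appendix~\ref{app:zeros} that for each $d>d_0$ there is a sequence $|\omega_j|\to\infty$ with
\begin{equation}\label{eq:slow}
|a(\omega_j)|\ge e^{-d|\omega_j|}.
\end{equation}
Analyticity arguments have been used before in rate--distortion theory by Rose \cite{rose}. Complex zeros also underlie Zhang's recent characterization of Gaussian inputs by the analyticity of the minimum mean-square error \cite{zhang}.

An exponential eventually dominates a Gaussian, so \eqref{eq:key} and \eqref{eq:slow} leave two possibilities. Suppose first that the curvature is finite, $D_\epsilon\Phi(\gamma)\le\kappa\epsilon^2$ for some $\kappa>0$ and all small $\epsilon$. By convexity this is the case for almost every $\gamma>\gamma_0$. Since $a(\omega)\to0$ at infinity, for large $j$ we may take $\epsilon=|a(\omega_j)|/2\kappa$, which gives
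\begin{equation}\label{eq:gap}
\Phi(\gamma)-F_\gamma(T)\ge\frac{e^{-2d|\omega_j|}}{8\kappa}-(I+1)\,e^{-|\omega_j|^2/2}>0 .
\end{equation}
The map is then strictly suboptimal. Suppose instead that it is optimal. Then, for every $d>d_0$, there is a sequence $\epsilon\to0$ along which
\begin{equation}\label{eq:sing}
D_\epsilon\Phi(\gamma)\ \ge\ \epsilon\,\exp\!\Big[-d\sqrt{2\log(1/\epsilon)}\Big].
\end{equation}
The optimal rate then fails to be H\"older continuous at $\gamma$ for every exponent. A monotone function can behave this way only on a set of dimension zero. Appendix~\ref{app:dim} proves \eqref{eq:sing} and these last steps, which completes the proof of Result~2.

\section{Consequences and interpretations}

\subsection{Interacting lattice models have no IB-optimal regulator flow}

Suppose that $\E\,e^{c|X|^2}<\infty$ for every $c>0$. Then no linear combination of the components of $X$ is a nonconstant Gaussian. By Result~2, whatever $Y$ is chosen, at almost every $\beta$ no soft cutoff with nonconstant $AX$ is optimal. This covers Ising and $O(n)$ spin models and $\phi^4$ theories on any finite lattice.

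It also covers the lattice version of the toy model of Ref.~\cite{kline} as soon as an interaction is added. There the relevance variable is a Gaussian disordered source $y$, and we take
\begin{equation*}
\mathcal H[x|y]=\tfrac12x\cdot G_0^{-1}x+g\sum_ix_i^4-y\cdot x,\qquad g>0 .
\end{equation*}
By symmetry and Jensen's inequality, the partition function at source $y$ is at least its value at $y=0$. Young's inequality gives $y\cdot x\le\frac g2\sum_ix_i^4+C\sum_i|y_i|^{4/3}$. Hence $\E[e^{c|X|^2}|y]\le C_c\exp(C\sum_i|y_i|^{4/3})$, which has a finite Gaussian average. Kline and Palmer anticipated that their regulator would not remain exactly optimal in such a setting. We find that no adjustment of the regulator or of $Y$ restores optimality on any interval of $\beta$, however small $g$ is.

\subsection{The Gaussian IB regulator is the softest possible}

The Corollary constrains $X$ but not $Y$, and non-Gaussian relevance variables do produce new regulators. Let $X$ be a Gaussian scalar of variance $\Sigma$, and let $Y=(U,\sqrt U X+\xi')$ with unit Gaussian noise $\xi'$ and an independent bounded gain $U>0$. If $I(X;T)=\frac12\log(\Sigma\Gamma)$, the conditional entropy power inequality gives
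\begin{equation*}
I(T;Y)\le\tfrac12\,\E\log\frac{1+U\Sigma}{1+U/\Gamma},
\end{equation*}
with equality for the soft cutoff $R=\Gamma-\Sigma^{-1}$. Above threshold, the optimal regulator thus solves $\E[U/(U+\Gamma)]=1/\beta$. Gaussian optimality for weighted families of Gaussian channels like this one is known \cite{stiles}. The next result bounds all such regulators, whatever the form of $Y$.

\result{3} \emph{Let $X$ be Gaussian with covariance $\Sigma\succ0$ and let $Y$ be arbitrary. Suppose that regulators $R_1\succeq R_2$ are optimal at $\beta_1$ and $\beta_2$, and set $\Gamma_j=\Sigma^{-1}+R_j$. Then}
\begin{equation}\label{eq:soft_bound}
\frac{x\cdot\Gamma_1x}{\beta_1-1}\ \ge\ \frac{x\cdot\Gamma_2x}{\beta_2-1}
\quad\text{\emph{for all} }x\in\Sigma\,\mathrm{range}(R_2).
\end{equation}
\emph{If $R_1\succ R_2\succ0$, equality holds for all $x$ exactly when $\E[X|Y]$ is sufficient for $X$ and jointly Gaussian with it.}\medskip

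The proof is in Appendix~\ref{app:soft}. To see what the bound says, let $\Sigma$ and the optimal regulators be diagonal and nondecreasing in $\beta$, with mode $i$ retained for $\beta>\beta_i>1$. Use $\Gamma_2\succeq\Sigma^{-1}$ and let $\beta_2$ decrease to $\beta_i$. The result is
\begin{equation*}
R_{\beta,i}\ \ge\ R^{\mathrm{GIB}}_{\beta,i}.
\end{equation*}
So \eqref{eq:RGIB} is the pointwise smallest IB regulator with the given thresholds. Its Litim-like shape, linear above a threshold, is the extreme case of a general inequality.

\subsection{Hard cutoffs avoid the obstruction}

Result~2 concerns Gaussian noise and does not forbid all coarse-graining of interacting systems. Let $X_0=X$ be a finite spin system, and let $X_{j+1}$ be a deterministic blocking of $X_j$ for $j=0,\dots,M$, with $X_{M+1}$ constant. Draw an independent level $K\in\{0,\dots,M\}$ and put $Y=(K,X_K)$. The chain rule gives
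\begin{equation*}
\mathcal L_\beta(T)=\sum_{j=0}^M\big[1-\beta P(K\le j)\big]\,I(T;X_j|X_{j+1}).
\end{equation*}
When $P(K<\ell)\le1/\beta\le P(K\le\ell)$, the choice $T=X_\ell$ minimizes every term. It makes the informations with $j<\ell$ vanish and the others maximal. Every deterministic real-space RG is therefore an exact IB flow for some $Y$. This $Y$ has the scheme built into it, and the IB curve is piecewise linear, as in the deterministic problems of Ref.~\cite{caveats}. Result~2 shows that for a soft cutoff on non-Gaussian modes, even a relevance variable tailored to the scheme must fail.

\section{Conclusion}

We have separated two statements that coincide for Gaussian statistics. The first, that IB maps compose with a multiplicative scale factor $b(\beta)$, extends exactly to problems built from any interacting theory of finite covariance. The second, that IB maps are the soft cutoffs of the NPRG, can hold over a range of $\beta$ if and only if the retained modes are Gaussian. In that case the GIB regulator is extremal among all relevance variables.

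Our results have limits. They concern finitely many degrees of freedom, as does Ref.~\cite{kline}. We have not shown that the loss \eqref{eq:gap} grows with the volume, so soft cutoffs may still be good approximations in large or weakly coupled systems. We do not know whether $\mathcal B$ is always countable. Nor have we classified all relevance variables that select a soft cutoff for a Gaussian input, or all IB problems with a semigroup.

For applications, the results suggest a change of starting point. A Gaussian coarsening map is what makes the NPRG flow equation tractable, but on non-Gaussian modes it is almost never the map that IB selects. The flow equation can still be exact for IB if it is the \emph{posterior} that is Gaussian and the equation is read backward.

\appendix

\section{Detailed derivation of the backward flow}\label{app:reverse}

We use Lieb's form of the entropy power inequality \cite{lieb,dembo}. Let $U_1,U_2\in\RR^n$ be independent, with finite covariances and finite differential entropies $h$. For $0<\gamma<1$,
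\begin{equation*}
h\big(\sqrt\gamma\,U_1+\sqrt{1-\gamma}\,U_2\big)\ge\gamma h(U_1)+(1-\gamma)h(U_2),
\end{equation*}
with equality exactly when both are Gaussian with the same covariance.

Put $\tau=v-u$, so that $Y=X+W$ with $W\sim\mathcal N(0,\tau N)$ independent of $(X,T)$. The entropies $h(X)$ and $h(Y)$ are finite, and so are the conditional ones because $I(X;T)<\infty$. With $\gamma=1/\beta$,
\begin{equation*}
\mathcal L_\beta(T)=h(X)-\beta h(Y)+\beta\big[h(Y|T)-\gamma h(X|T)\big].
\end{equation*}
Apply the inequality conditionally on $T=t$, with $U_1=X/\sqrt\gamma$ and $U_2=W/\sqrt{1-\gamma}$, and average over $t$:
\begin{equation*}
\begin{split}
h(Y|T)-\gamma h(X|T)\ge{}&(1-\gamma)h(W)\\
&-\tfrac n2\big[\gamma\log\gamma+(1-\gamma)\log(1-\gamma)\big].
\end{split}
\end{equation*}
The right-hand side does not depend on the map. Equality holds exactly when almost every posterior $P(x|t)$ is Gaussian with covariance
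\begin{equation*}
\frac{\gamma}{1-\gamma}\,\tau N=(b-1)\,\tau N .
\end{equation*}
For $\beta\ge v/u$, Eq.~\eqref{eq:s} gives $0\le s<u$ and $u-s=(b-1)\tau$. The chain $Z_s\to Z_u\to Z_v$ is Markov, so $T=Z_s$ is admissible. Its posterior is $\mathcal N(t,(u-s)N)$, and it attains the bound.

Any other optimum must attain the bound too. For such a map, $X$ is the sum of $\E[X|T]$ and a Gaussian vector of covariance $(u-s)N$ independent of $T$. Dividing characteristic functions shows that $\E[X|T]$ has the law of $Z_s$. This proves Result~1.

\section{Derivation of the modulation inequality}\label{app:mod}

Since $\E\,e^{i\omega\cdot\xi}=\delta$, we have $\int q(t|x)w(t)\,\dd t=\delta\,w(f(x))$. The maps \eqref{eq:mod} are therefore nonnegative and normalized. Given an ordinary output $t$, the posteriors of $X$ and $Y$ are the same as for $T$, while the density of $t$ is $p(t)[1\pm w(t)]/(1+\delta)$.

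Choose $\theta$ so that $\E[w(T)i_X(T)]=|a(\omega)|$, and let $c=\E[w(T)i_Y(T)]$. Both averages are finite because $0\le i_Y\le i_X$. Then
\begin{align*}
I(X;T_\pm)&=\frac{I\pm|a(\omega)|}{1+\delta}+\eta_\pm,\\
I(T_\pm;Y)&\ge\frac{I(T;Y)\pm c}{1+\delta}.
\end{align*}
In the second line we dropped the nonnegative contribution of $*$. In the first, that contribution is $\eta_\pm=\E[r\log(r/\E r)]$ with $r=q_\pm(*|X)\in[0,2\delta]$. Hence
\begin{equation*}
0\le\eta_\pm\le(\E r)\log\frac{2\delta}{\E r}\le\frac{2\delta}{e}\le\delta .
\end{equation*}
When the two objectives are added, the unknown $c$ cancels:
\begin{equation}\label{eq:sum}
\begin{split}
\Phi(\gamma-\epsilon)+\Phi(\gamma+\epsilon)&\ge F_{\gamma-\epsilon}(T_+)+F_{\gamma+\epsilon}(T_-)\\
&\ge\frac{2F_\gamma(T)+2\epsilon|a(\omega)|}{1+\delta}-2\gamma\delta .
\end{split}
\end{equation}
Because $F_\gamma(T)\le I$, we have $F_\gamma(T)/(1+\delta)\ge F_\gamma(T)-\delta I$. Using $\delta\le1$ and $\gamma<1$, and subtracting $2F_\gamma(T)$ from both sides, we obtain \eqref{eq:key}.

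\section{Fourier decay and Lee--Yang zeros}\label{app:zeros}

\subsection{A non-Gaussian signal has a zero}

Let $\varphi$ be the standard normal density on $\RR^m$, so that $p(z)=\E\,\varphi(z-f(X))$. The integrand is entire and bounded in modulus by $e^{|\operatorname{Im}z|^2/2}$. Hence $p$ is entire and obeys the same bound. On $\RR^m$ it satisfies $0<p<1$.

If $p$ has no zero, then $p=e^\psi$ with $\psi$ entire and $\operatorname{Re}\psi(z)\le|z|^2/2$. The Borel--Carath\'eodory inequality, applied on each complex line through the origin, shows that $\psi$ is a polynomial of degree at most two. Thus $T$ is Gaussian. Dividing its characteristic function by that of $\xi$ shows that $f(X)$ is Gaussian as well.

\subsection{A zero limits the Fourier decay}

Let $\Lambda=p\log p$ on $\RR^m$. It is continuous and negative, and it is integrable because $-\int\Lambda=I(X;T)+h(\xi)<\infty$.

We claim that $\Lambda$ has no holomorphic extension to a tube $\{|\operatorname{Im}z|<d\}$ containing a zero $z_0$ of $p$. Suppose it has one. Since $p>0$ on $\RR^m$, we have $\operatorname{Im}z_0\neq0$. Restrict both functions to the complex line
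\begin{equation*}
z(\zeta)=\operatorname{Re}z_0+\zeta\,\frac{\operatorname{Im}z_0}{|\operatorname{Im}z_0|},\qquad|\operatorname{Im}\zeta|<d .
\end{equation*}
On this strip $p$ is not identically zero, so it vanishes to some finite order $\nu\ge1$ at $\zeta_0=i|\operatorname{Im}z_0|$. For real $\zeta$,
\begin{equation*}
\frac{\dd}{\dd\zeta}\frac{\Lambda}{p}=\frac1p\frac{\dd p}{\dd\zeta}.
\end{equation*}
Both sides are meromorphic, so the identity holds on the whole strip. The left side is the derivative of a meromorphic function and has zero residue at $\zeta_0$. The right side has residue $\nu$. This contradiction proves the claim.

Now fix $d>d_0$ and write $\hat\Lambda(\omega)=\int e^{i\omega\cdot t}\Lambda(t)\,\dd t$. If $|\hat\Lambda(\omega)|e^{d|\omega|}$ were bounded, Fourier inversion would extend $\Lambda$ holomorphically to $\{|\operatorname{Im}z|<d\}$, which contains a zero. So this product is unbounded. As $\hat\Lambda$ is bounded, there is a sequence $|\omega_j|\to\infty$ with $|\hat\Lambda(\omega_j)|\ge2e^{-d|\omega_j|}$.

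Finally, Bayes' rule gives
\begin{equation}\label{eq:pi}
p(t)\,i_X(t)=\E\big[(\varphi\log\varphi)(t-f(X))\big]-\Lambda(t).
\end{equation}
The Fourier transform of $\varphi\log\varphi$ is
\begin{equation*}
\tfrac12\big(|\omega|^2-m-m\log2\pi\big)\,e^{-|\omega|^2/2},
\end{equation*}
and averaging over $f(X)$ multiplies it by a factor of modulus at most one. Therefore
\begin{equation*}
|a(\omega)+\hat\Lambda(\omega)|\le C_m(1+|\omega|^2)\,e^{-|\omega|^2/2},
\end{equation*}
and \eqref{eq:slow} holds for all large $j$.

\section{Size of the exceptional set}\label{app:dim}

\subsection{General inputs}

Let $1/\gamma\in\mathcal B$. Then $\Phi(\gamma)$ is finite, so $\gamma\ge\gamma_0$. We may discard the single point $\gamma_0$. Given $d>d_0$, choose $d'\in(d_0,d)$ and take a sequence $\omega_j$ satisfying \eqref{eq:slow} with $d'$. Set
\begin{equation*}
\epsilon_j=4(I+1)\exp\big(d'|\omega_j|-|\omega_j|^2/2\big),
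\end{equation*}
which tends to zero. The map is optimal, so the bracket in \eqref{eq:key} vanishes and
\begin{equation*}
D_{\epsilon_j}\Phi(\gamma)\ge\tfrac12\,\epsilon_j\,e^{-d'|\omega_j|}.
\end{equation*}
Since $|\omega_j|/\sqrt{2\log(1/\epsilon_j)}\to1$ and $d'<d$, this implies \eqref{eq:sing}.

By convexity, $\mu=\Phi''$ is a locally finite positive measure on $(\gamma_0,\infty)$, and
\begin{equation*}
\begin{split}
D_\epsilon\Phi(\gamma)&=\int(\epsilon-|\gamma'-\gamma|)_+\,\mu(\dd\gamma')\\
&\le\epsilon\,\mu\big((\gamma-\epsilon,\gamma+\epsilon)\big).
\end{split}
\end{equation*}
Fix $\alpha>0$ and a compact interval $Q\subset(\gamma_0,\infty)$. The exponential in \eqref{eq:sing} exceeds $\epsilon^\alpha$ for small $\epsilon$. Every exceptional $\gamma\in Q$ is thus the center of arbitrarily short intervals of radius $\epsilon$ and $\mu$-mass at least $\epsilon^\alpha$.

By the Vitali covering lemma, we can select disjoint intervals of this kind, with radii $\epsilon_l$ below any prescribed bound, whose fivefold enlargements cover all exceptional points of $Q$. The selected intervals lie in a fixed compact neighborhood $Q'\subset(\gamma_0,\infty)$ of $Q$, so
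\begin{equation*}
\sum_l(10\epsilon_l)^\alpha\le10^\alpha\mu(Q')<\infty .
\end{equation*}
The exceptional points of $Q$ therefore have finite $\alpha$-dimensional Hausdorff measure for every $\alpha>0$. Countably many such $Q$ exhaust $(\gamma_0,\infty)$, and $\gamma\mapsto1/\gamma$ is locally Lipschitz. Hence $\mathcal B$ has dimension zero.

\subsection{Inputs with finitely many values}

Here $\Phi$ is finite for all $\gamma>0$, and the functions $q(\cdot|x)$ span a finite-dimensional subspace of $L^1(\RR^m)$ consisting of entire functions. If $p\,i_X$ belonged to this subspace, \eqref{eq:pi} would make $\Lambda$ entire, contrary to Appendix~\ref{app:zeros}. By the Hahn--Banach theorem there is a real function $w$ with $|w|\le1$ such that
\begin{equation*}
\int w(t)\,q(t|x)\,\dd t=0\ \ \text{for all }x,\qquad a_0=\int w\,p\,i_X>0 .
\end{equation*}
The maps $(1\pm w)q$ are now exactly normalized, and \eqref{eq:sum} holds with $\delta=0$ and $a_0$ in place of $|a(\omega)|$. If $T$ is optimal, then $D_\epsilon\Phi(\gamma)\ge2\epsilon a_0$ for all small $\epsilon$, so $\Phi$ has a kink at $\gamma$. A convex function has at most countably many kinks.

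\section{Derivation of the regulator bound}\label{app:soft}

\subsection{The inequality}

For a soft cutoff $T=AX+\xi$, let $\Gamma=\Sigma^{-1}+R$ and $M=\E\,\mathrm{Cov}(X|T,Y)$. We use the identity of Palomar and Verd\'u \cite{palomar}: for any input of finite covariance,
\begin{equation*}
\nabla_AI(X;AX+\xi)=A\;\E\,\mathrm{Cov}(X|T).
\end{equation*}
We may apply it conditionally on $Y$ and average, since the conditional error matrices are dominated by the integrable matrix $\mathrm{Cov}(X|Y)$. The objective is $\mathcal L_\beta=(1-\beta)I(X;T)+\beta I(X;T|Y)$, and its gradient vanishes at an optimum. This gives
\begin{equation}\label{eq:stat}
Me=b^{-1}\Gamma^{-1}e\qquad\text{for all }e\in\mathrm{range}(R).
\end{equation}

The next step is the comparison with a linear estimator that underlies the single-crossing property of estimation errors \cite{guo}. Let $\Delta=R_1-R_2$ and $b_j=b(\beta_j)$. Observing $T_1$ is equivalent to observing $T_2$ together with $T'=\Delta^{1/2}X+\xi'$, where $\xi'$ is independent unit Gaussian noise. Put
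\begin{equation*}
\hat X=\E[X|T_2,Y],\qquad V=T'-\Delta^{1/2}\hat X .
\end{equation*}
For $0\ne x\in\Sigma\,\mathrm{range}(R_2)$ we have $\Gamma_2x\in\mathrm{range}(R_2)$. The vector $e=b_2\Gamma_2x+\Delta x$ then lies in $\mathrm{range}(R_1)$, and $x\cdot e>0$.

Estimate $e\cdot X$ by $e\cdot\hat X+x\cdot\Delta^{1/2}V$. By \eqref{eq:stat} for $R_2$, the mean-square error is
\begin{equation*}
(e-\Delta x)\cdot M_2(e-\Delta x)+x\cdot\Delta x=x\cdot e .
\end{equation*}
The conditional mean does at least as well. Using \eqref{eq:stat} for $R_1$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:chain}
x\cdot e\ \ge\ e\cdot M_1e=\frac{e\cdot\Gamma_1^{-1}e}{b_1}\ \ge\ \frac{(x\cdot e)^2}{b_1\,x\cdot\Gamma_1x}.
\end{equation}
Thus $x\cdot e\le b_1\,x\cdot\Gamma_1x$. Substituting $\Delta=\Gamma_1-\Gamma_2$ gives
\begin{equation*}
(b_2-1)\,x\cdot\Gamma_2x\le(b_1-1)\,x\cdot\Gamma_1x ,
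\end{equation*}
which is \eqref{eq:soft_bound} because $b-1=1/(\beta-1)$.

\subsection{The case of equality}

Let $R_1\succ R_2\succ0$, and suppose that equality holds for all $x$. Then $e=b_1\Gamma_1x$ and \eqref{eq:chain} is tight, so the linear estimator is the conditional mean:
\begin{equation*}
\E[X-\hat X\,|\,T_2,Y,V]=(b_1\Gamma_1)^{-1}\Delta^{1/2}V .
\end{equation*}
Since $V=\Delta^{1/2}(X-\hat X)+\xi'$, differentiating its conditional density gives
\begin{equation*}
\nabla_V\log P(V|T_2,Y)=\Delta^{1/2}\,\E[X-\hat X|T_2,Y,V]-V .
\end{equation*}
This is a fixed linear function of $V$. So $V$ is conditionally Gaussian with a fixed covariance. By division of characteristic functions the same is true of $X-\hat X$, whose covariance must be $M_2=(b_2\Gamma_2)^{-1}$.

Now $P(x|y)\propto P(x|t_2,y)/q(t_2|x)$ as a function of $x$. It is therefore Gaussian with the fixed precision $b_2\Gamma_2-R_2$. Hence $X$ is the sum of $\E[X|Y]$ and a Gaussian vector independent of $Y$. The variable $\E[X|Y]$ is thus sufficient, and one more division of characteristic functions shows that it is jointly Gaussian with $X$.

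Conversely, suppose $\E[X|Y]$ is sufficient and jointly Gaussian with $X$, and let $C=\mathrm{Cov}(X|Y)$. Equation \eqref{eq:stat} makes $M_j$ invertible, hence $C$ too, and $M_j^{-1}=C^{-1}+R_j=b_j\Gamma_j$. So $(b_j-1)\Gamma_j=C^{-1}-\Sigma^{-1}$ for both $j$, and equality holds.

\end{document}
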